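\documentclass[twocolumn,prl,notitlepage]{revtex4-1}
\usepackage{physics}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{Exact synthetic tensor gauge fields of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor gauge fields of rank $r$ couple to matter that conserves all multipole moments of degree below $r$.
Existing proposals for ultracold atoms are perturbative and concentrate on $r=2$.
Here, we construct synthetic tensor gauge fields of every rank, in every dimension $d$, with an arbitrary dependence on space and time.
The scheme uses bosons with a constant onsite interaction, global tunneling pulses in a superlattice, and site-resolved phase kicks.
Gauge covariance and multipole conservation are exact at the end of each driving period.
The period can be as short as $r^{1+1/d}$, up to a logarithm.
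We prove that our shortest period is optimal within a constant factor, because faster local drives with the same conservation laws freeze the density up to exponentially small corrections.
A uniform rank-$r$ electric field produces multipolar Bloch oscillations, in which the $r$th moment oscillates and all lower ones stay fixed.
A tensor magnetic field yields a multipolar Harper-Hofstadter model in a single layer.
\end{abstract}
\maketitle

The conservation laws of matter decide which gauge fields it can feel.
A conserved charge couples to a vector potential, which is now routinely engineered for neutral atoms~\cite{Aidelsburger}.
When higher multipole moments are also conserved, isolated charges become fractons and the gauge potential becomes a symmetric tensor~\cite{Pretko,Gromov}.
Each additional conserved moment raises the rank of this tensor by one and changes the transport of the system~\cite{Feldmeier}.
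There is thus an infinite hierarchy of gauge fields to be explored.

Zhang, Lv and Zhou showed how to reach the second level of this hierarchy~\cite{ZLZ}.
In a lattice with tunneling $t_1$, onsite interaction $U$ and a strong tilt $\Delta$, they obtained
\begin{equation}
\hat K_2=-\sum_x (t_2e^{iA_{xx}}\hat b^\dagger_{x-1}\hat b_x^2\hat b^\dagger_{x+1}+h.c.),\label{K2}
\end{equation}
where $t_2\approx t_1^2U/\Delta^2$.
They predicted dipolar Bloch oscillations, designed a dipolar Harper-Hofstadter model from interacting layers, and suggested that higher ranks and other tensor theories should be accessible.
Later studies have treated oscillating rank-2 fields~\cite{Resonant,Muniz}, rank-2 fields in two-component gases~\cite{ZXZZ}, and multipolar condensates~\cite{XLZ}.
Raising the rank meets two obstacles.
First, it is unclear how a static potential could enforce both dipole and quadrupole conservation throughout an extended system~\cite{KHN}.
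Second, by Newton's identities, a process that conserves all moments of degree below $r$ must displace at least $r$ particles.
A perturbative amplitude is therefore of ever higher order as $r$ grows.

Here, we overcome both obstacles with a pulse sequence that has no small parameter.
It realizes an arbitrary tensor gauge potential of any rank in the ordinary Bose-Hubbard model, and it conserves the multipole moments exactly for any number of periods and any system size.
We then determine, up to a constant factor, the shortest period with which any local drive can move particles under these conservation laws, and show that our sequence attains it.
Finally, we extend dipolar Bloch oscillations and the dipolar Harper-Hofstadter model to all ranks.

We consider bosons on a $d$-dimensional cubic lattice,
\begin{equation}
\begin{split}
\hat H(t)=&-J(t)\sum_{\langle xy\rangle\in\mathcal D(t)}(\hat b_x^\dagger\hat b_y+h.c.)\\
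&+\sum_xV_x(t)\hat n_x+\frac U2\sum_x\hat n_x(\hat n_x-1).
\end{split}\label{BH}
\end{equation}
$\mathcal D(t)$ is one of the $2d$ ways in which a superlattice along an axis divides the system into isolated double wells.
The tunneling $0\le J\le U/2$ is real and is the same in all wells, $U>0$ is constant, and only the potential $|V_x|\le U/2$ is site-resolved.
Controls of this kind have been demonstrated~\cite{Yang,Impertro}.
We set $\hbar=1$, and $c$ and $C$ denote positive constants that depend only on $d$.
The initial state is any state in the space $\mathcal H$ with at most one atom per site, and $\hat\sigma^+_x=(\hat\sigma^-_x)^\dagger=\ket{1}\!\bra{0}_x$.

A correlated tunneling is specified by a \emph{move}, i.e., a finite nonzero pattern $q_x\in\{0,\pm1\}$ with $\sum_xq_x=0$.
The operator that changes $n_x$ into $n_x+q_x$ is
\begin{equation}
\hat O_q=\prod_{q_x=1}\hat\sigma_x^+\prod_{q_y=-1}\hat\sigma_y^-.
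\end{equation}
We use multi-indices $\mu=(\mu_1,\dots,\mu_d)$ with $|\mu|=\sum_i\mu_i$ and $x^\mu=\prod_ix_i^{\mu_i}$.
The \emph{order} of a pattern is the smallest $|\mu|$ for which $\sum_xq_xx^\mu\ne0$.
If $q$ has order at least $r$, $\hat O_q$ commutes with every moment $\hat Q_\mu=\sum_xx^\mu\hat n_x$ with $|\mu|<r$.

A symmetric rank-$r$ potential has components $A_\mu(x)$ with $|\mu|=r$.
It transforms as $A_\mu\to A_\mu+\nabla^\mu\alpha$, where $\nabla_i$ is the forward lattice difference.
To couple it to a move, we write $q(z)=\sum_xq_xz^x$.
For a move of order at least $r$, the Taylor expansion about $z=(1,\dots,1)$ gives $q(z)=\sum_{|\mu|=r}\sum_xc_{\mu,x}z^x(z-1)^\mu$ with integers $c_{\mu,x}$.
The tensor Peierls phase is
\begin{equation}
A_q=\sum_{|\mu|=r}\sum_xc_{\mu,x}A_\mu(x),\label{Peierls}
\end{equation}
and it transforms as $A_q\to A_q+\sum_xq_x\alpha(x)$.
For $d>1$, fixing $c_{\mu,x}$ is the analog of fixing the path of an ordinary Peierls phase.

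Our first result is the following.
For any move $q$ contained in a cube of side $\ell$, and any real $\theta$ and $A_q$, an explicit sequence of pulses in Eq.~(\ref{BH}) acts on all of $\mathcal H$ exactly as
\begin{equation}
\hat W_q=\exp[i\theta(e^{iA_q}\hat O_q+h.c.)],\label{W}
\end{equation}
and takes a time of at most $C\ell/U$.
No site ever holds more than two atoms.
The sequence borrows the other sites of a surrounding cube of side $6\ell$, whatever their state, and restores them.
Moves with disjoint surrounding cubes run simultaneously.

The construction has three steps (Supplementary Material).
Pulses timed to close the doublon oscillation give exact two-site gates.
Conditional swaps then turn $\hat O_q$ into a single hop that is conditioned on the remaining sites of the move.
To impose this condition, one end of a bare hop is carried past the controlling sites, and it advances only if each has the required occupation.
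An echo at the far end cancels every branch in which it has stopped early.

The ingredients have precedents.
Superlattices have been proposed as programmable processors~\cite{Programmable}.
Bai and Marvian synthesized two-level rotations on $n$ qubits from $O(n^2)$ number-conserving gates~\cite{BaiMarvian}.
We borrow the reduction to a controlled hop~\cite{Arrazola,BaiMarvian}, the use of echoes to isolate an operator string~\cite{Motzoi}, and the use of borrowed and conditionally clean qubits~\cite{Barenco,Khattar}.
The point of Eq.~(\ref{W}) is that the Bose-Hubbard model performs a process involving up to $\ell^d$ sites in a time proportional to its diameter, which is what matches the speed limit below.

A period of the drive is a product $\hat F[A]=\prod_q\hat W_q$ over a chosen family of moves of order at least $r$, and $A_\mu(x)$ may be changed freely between periods.
With $\hat G_\alpha=e^{i\sum_x\alpha(x)\hat n_x}$, every factor, and hence the product, satisfies
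\begin{equation}
\hat G_\alpha\hat F[A_\mu]\hat G_\alpha^\dagger=\hat F[A_\mu+\nabla^\mu\alpha].\label{cov}
\end{equation}
Taking for $\alpha$ a polynomial of degree below $r$ gives $[\hat F,\hat Q_\nu]=0$ for $|\nu|<r$.
To first order in $\theta$, a drive with period $T$ generates
\begin{equation}
\hat K_r=-\sum_q(t_re^{iA_q}\hat O_q+h.c.),\qquad t_r=\theta/T,\label{Kr}
\end{equation}
the rank-$r$ hard-core counterpart of Eq.~(\ref{K2}).
Terms of higher order in $\theta$ respect Eq.~(\ref{cov}) as well.

Since $q$ in Eq.~(\ref{W}) is arbitrary, other tensor theories follow in the same way.
For the vector charge theory in two dimensions~\cite{Pretko}, we place the two components of the charge on two sublattices with gauge parameters $\alpha_1$ and $\alpha_2$.
A hop of component $i$ along axis $i$ transforms with $\nabla_i\alpha_i$.
A joint hop of component 1 along axis 2 and component 2 along axis 1 transforms with $\nabla_2\alpha_1+\nabla_1\alpha_2$.
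Their phases are the components of $A_{ij}$.

We now identify mobile excitations.
We divide the lattice into cells of side $\ell$, labeled by $R$, and choose a move $p$ of order at least $r-1$ inside a cell.
In the reference state of a cell, the sites with $p_x=-1$ are filled and the others are empty.
The operator $\hat D_R^\dagger$, which applies $p$ in cell $R$, creates a multipole.
Its tunneling $\hat D^\dagger_{R+e_i}\hat D_R$ is the move $z^{\ell R}(z_i^\ell-1)p(z)$, whose order is at least $r$.
We apply these moves to the even and then to the odd bonds between cells, along each axis in turn.
Each surrounding cube meets at most $C$ others, so
\begin{equation}
T\le C\ell/U.\label{period}
\end{equation}
In 1D at $\theta=\pi/2$, a multipole advances by two cells per period.
Its speed is then at least $cU$ sites per unit time, whatever the rank.

An explicit choice is Prouhet's pattern $p(z)=\prod_{j=0}^{r-2}(z^{2^j}-1)$, with $\ell=2^{r-1}$.
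For $r=3$, the reference cell is $\ket{0110}$ and the quadrupole is $\ket{1001}$.
A rank-3 potential enters the process
\begin{equation}
\ket{1001\,0110}\longleftrightarrow\ket{0110\,1001},
\end{equation}
which preserves $Q_0$, $Q_1$ and $Q_2$ and changes $Q_3$ by $48$.

At high rank, much smaller patterns exist.
Let $\ell_r$ be the side of the smallest cube that contains a move of order at least $r$.
Known results on polynomials with coefficients $0,\pm1$~\cite{BEK,KLS,ZZ} give, for $r\ge2$,
\begin{equation}
c\,r^{1+1/d}\le\ell_r\le C\,r^{1+1/d}(\ln r)^{1/d}.\label{size}
\end{equation}
Choosing $\ell=\ell_{r-1}\le\ell_r$ in Eq.~(\ref{period}), we find that $t_r$ falls only as a power of $r$ at fixed $\theta$.

Our second result shows that no other scheme can do substantially better.
Consider any time-dependent Hamiltonian with arbitrary onsite terms and with nearest-neighbor terms.
Suppose that states starting in $\mathcal H$ never have more than $M$ atoms on a site, and that the nearest-neighbor terms have norm at most $h$ at these occupations.
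Let the evolution over a time $T$ act as a unitary $\hat F$ on $\mathcal H$.
We measure its violation of multipole conservation near $x$ by $\delta=\sup_\alpha\|\hat G_\alpha\hat B\hat G_\alpha^\dagger-e^{i\alpha(x)}\hat B\|$, where $\hat B=\hat F^\dagger\hat\sigma^+_x\hat F$ and $\alpha$ runs over real polynomials of degree below $r$.
Then (Supplementary Material)
\begin{equation}
\|\hat F^\dagger\hat n_x\hat F-\hat n_x\|\le4\ell_r^d\big(\delta+Ce^{vT-\ell_r/2}\big),\label{limit}
\end{equation}
where $v=Ch$.
If the moments are conserved, $\delta=0$.
For $T<\ell_r/4v$, the density of every state then changes by an amount exponentially small in $r^{1+1/d}$ per period.
A drive this fast can move particles appreciably only by breaking the conservation laws.

Our sequence has $M=2$ and $h\le CU$.
Among all drives with such resources, the shortest period that conserves the moments and changes a density by an amount of order one therefore obeys, for large $r$,
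\begin{equation}
c\,\ell_r/U\le T_{\min}\le C\,\ell_r/U.\label{opt}
\end{equation}
The same $\ell_r$ appears on both sides, so the logarithmic gap in Eq.~(\ref{size}) does not affect optimality.
In 1D, the bound $T\gtrsim r^2$ also holds when doublons or higher bounded occupations are allowed between periods.

To show the effect of a tensor electric field, we take a chain with $p(z)=(z-1)^{r-1}g(z)$ and $g_0=g(1)\neq0$.
Prouhet's pattern has this form, and for every $r$ there is also such a pattern whose length is polynomial in $r$ (Supplementary Material).
A uniform rank-$r$ electric field $E$ corresponds to $A=-EnT$ in the $n$th period.
By Eq.~(\ref{cov}), it can equally be applied by imprinting, between periods, the phase $e^{-iT\sum_xV_x\hat n_x}$ with $V_x=-Ex^r/r!$.
Only this phase modulo $2\pi$ matters, so the applied potential stays bounded in an arbitrarily large system.

Equation~(\ref{Peierls}) gives $A_q=\ell g_0A$, and the Bloch frequency is $\omega=\ell g_0E$.
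For a multipole prepared in a symmetric superposition of two adjacent cells, Eq.~(\ref{Kr}) leads to
\begin{equation}
Q_r(t)-Q_r(0)=\frac{r!\,t_r}{E}(1-\cos\omega t),\label{Bloch}
\end{equation}
while $Q_0,\dots,Q_{r-1}$ are constant.
For $r=2$, this has the form of the dipolar Bloch oscillation of Ref.~\cite{ZLZ}.
For $r=3$, a quadrupole oscillates and the octupole moment is the lowest one to respond.
The revival does not rely on a small $\theta$.
If a Bloch cycle contains an odd number $N$ of driving periods, the exact propagator $\hat{\mathcal U}$ of a multipole over one cycle satisfies
\begin{equation}
\|\hat{\mathcal U}-1\|=2|\sin\theta|^N.\label{revival}
\end{equation}

In two dimensions, we orient the same pattern along axis 1 and set $\nu=(r-1,0)$.
Its tunnelings along the two axes couple to $A_{\nu+e_1}$ and $A_{\nu+e_2}$.
A uniform tensor magnetic field $\mathcal B=\nabla_1A_{\nu+e_2}-\nabla_2A_{\nu+e_1}$ threads each plaquette of cells with the flux $\phi=\ell^2g_0\mathcal B$.
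In the Landau gauge, Eq.~(\ref{Kr}) becomes
\begin{equation}
\hat K_r=-t_r\sum_R(\hat D^\dagger_{R+e_1}\hat D_R+e^{i\phi R_1}\hat D^\dagger_{R+e_2}\hat D_R+h.c.).\label{HH}
\end{equation}
This is a Harper-Hofstadter model for multipoles.
Its chiral edge states transport a moment of degree $r-1$ and no moment of lower degree.
For $r=2$, $\mathcal B$ is the magnetic field of the planar scalar charge theory~\cite{Pretko}.
The model then needs one layer and one species with contact interactions, whereas the construction of Ref.~\cite{ZLZ} uses two interacting layers or components.

The drives above conserve further quantities besides the multipole moments.
One may instead ask that the moments of degree below $r$ be the only conserved sums $\sum_x\alpha(x)\hat n_x$, and that the phases $A_q$ determine every $A_\mu(x)$.
An explicit family of moves of side at most $2^{r+1}$ achieves both (Supplementary Material).
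For this stronger purpose, moves with exponentially many atoms are unavoidable, since any move of order at least $r$ on fewer than $2^r$ sites also conserves the staggered charge.

We have shown that the Bose-Hubbard model hosts exact synthetic tensor gauge fields of every rank, and we have found the time that their conservation laws cost.
Exactness refers to stroboscopic times in the single-band model of Eq.~(\ref{BH}) with ideal pulses.
We have not optimized the constants or analyzed pulse errors, and a static tilt remains the simpler route to a rank-2 electric field.
Shortening the rank-3 sequence by optimal control and giving the tensor fields their own dynamics are natural next steps.

\onecolumngrid
\newpage
\centerline{\bf Supplementary Material}
\vspace{0.1in}

Below we derive the two-site gates, the sequence for a general move, the speed limit, the bounds on the size of moves and multipoles, the family of moves that resolves the whole potential, and the response to electric and magnetic fields.

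\subsection{Exact two-site gates from global pulses}

For sites $u$ and $v$, let $\hat X_{uv}=\hat\sigma_u^+\hat\sigma_v^-+h.c.$, $\hat Z_u=(-1)^{\hat n_u}$ and $\hat C_{uv}=(-1)^{\hat n_u\hat n_v}$.
We show that onsite phases, $e^{i\theta\hat X}$ and $\hat C$ can be applied independently in each double well in a time $O(1/U)$.

1) \emph{Phase kicks.}
Set $J=0$ for a time $2\pi/U$.
The interaction contributes $e^{-i\pi n(n-1)}=1$.
Potentials $|V_x|\le U/2$ thus produce any $\hat G_\alpha$, even when doublons are present.

2) \emph{Global gates.}
Set $V_x=0$ and $J=(U/4)\tan\beta$ with $0\le\beta\le\pi/3$.
A well with one atom has the Hamiltonian $-J\hat X$.
A well with two atoms stays in the span of $\ket{11}$ and $(\ket{20}+\ket{02})/\sqrt2$.
With Pauli matrices $\tau_{x,y,z}$ on this span, its Hamiltonian is
\begin{equation}
\begin{pmatrix}0&-2J\\-2J&U\end{pmatrix}=\frac U2-\frac{U}{2\cos\beta}(\tau_z\cos\beta+\tau_x\sin\beta).\label{two}
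\end{equation}
The doublon amplitude returns to zero after a time $(2\pi/U)\cos\beta$, as in the gates of Ref.~\cite{Yang}.
On $\mathcal H$, this pulse acts as
\begin{equation}
\hat\Gamma_\beta=e^{i(\pi/2)\hat X\sin\beta}\,e^{i\pi(1-\cos\beta)\hat n_u\hat n_v}.
\end{equation}
Since $\hat Z_u\hat X\hat Z_u=-\hat X$, we have $(\hat Z_u\hat\Gamma_\beta)^2=e^{2\pi i(1-\cos\beta)\hat n_u\hat n_v}$.
The angle covers $[0,\pi]$, so two repetitions give a global gate $e^{i\varphi\hat n_u\hat n_v}$ with any $\varphi$.
Using it to cancel the second factor of $\hat\Gamma_{\pi/6}$, we obtain a global beam splitter $e^{i\pi\hat X/4}$.

3) \emph{Local hops.}
Two beam splitters and three kicks $e^{i\gamma(\hat n_u-\hat n_v)}$ form a Mach-Zehnder interferometer.
The three angles can be chosen separately in each well.
They give any $SU(2)$ rotation of $\ket{10}$ and $\ket{01}$, including $e^{i\theta\hat X}$ and the identity, and leave $\ket{00}$ and $\ket{11}$ unchanged.

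4) \emph{Local conditional phases.}
By Eq.~(\ref{two}), half of the pulse with $\beta=\pi/4$ acts on two atoms as $ie^{-i\pi/(2\sqrt2)}(\tau_x+\tau_z)/\sqrt2$.
Four half pulses multiply $\ket{11}$ by $e^{-i\sqrt2\pi}$.
In selected wells, we insert the kick $\hat Z_u=-\tau_z$ after each half pulse.
Because $[\tau_z(\tau_x+\tau_z)/\sqrt2]^4=e^{i\pi\tau_y}=-1$, these wells acquire $-e^{-i\sqrt2\pi}$ instead.
On one atom, the sequence is the identity in the selected wells and $e^{i\pi\hat X/\sqrt2}$ in the others.
We undo this rotation by step 3 and the common phase by step 2.
What remains is $\hat C_{uv}$ in the selected wells and the identity elsewhere.

We call a set of these gates on disjoint bonds a \emph{layer}.
Splitting it among the $2d$ dimerizations, we apply any layer, or its inverse, in a time $C/U$.
Each well holds at most two atoms throughout.

\subsection{A move in a time linear in its diameter}

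The swap of two sites is $\hat C_{uv}e^{-i\pi(\hat n_u+\hat n_v)/2}e^{i\pi\hat X_{uv}/2}$.
Any permutation of the sites of a $j$-dimensional cube of side $L$ is a product of at most $(2j-1)L$ layers of nearest-neighbor swaps~\cite{ACG}.
We may therefore rearrange the sites before an operation, and restore them afterwards, at a cost of $O(L)$ layers.

Let $w$ be a third site.
From $\hat C_{wu}\hat X_{uv}\hat C_{wu}=(1-2\hat n_w)\hat X_{uv}$, we get
$e^{i\pi\hat X_{uv}/4}\hat C_{wu}e^{\mp i\pi\hat X_{uv}/4}\hat C_{wu}=e^{i\pi\hat P_w\hat X_{uv}/2}$,
where $\hat P_w=\hat n_w$ for the upper sign and $\hat P_w=1-\hat n_w$ for the lower one.
We define the \emph{conditional swap}
\begin{equation}
\hat S_{w;uv}=\hat C_{uv}\,e^{-i\pi(\hat n_u+\hat n_v)/2}\,e^{i\pi\hat P_w\hat X_{uv}/2}.
\end{equation}
It is exactly the swap of $u$ and $v$ when $P_w=1$, and it is diagonal when $P_w=0$.

We next prove the following statement by induction on $j\le d$.
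Let $\hat P$ project each of $m\le\ell^j$ disjoint pairs of sites onto a prescribed state, $\ket{10}$ or $\ket{01}$, and let $\hat X$ act on two further sites.
If all these sites lie in a $j$-dimensional cube of side $6\ell$, then $e^{i\theta\hat P\hat X}$ can be applied within that cube in $O(\ell)$ layers.
The case $m=0$ is a bare hop.

1) $j=1$.
Write $\hat P=\hat P_{w_1}\cdots\hat P_{w_n}$ with $n=2m$, and $\hat X=\hat X_{uv_n}$.
Borrow $n$ other sites $v_0,\dots,v_{n-1}$ and arrange the line as $u,v_0,w_1,v_1,\dots,w_n,v_n$.
This needs $4m+2\le6\ell$ sites.
Define
\begin{equation}
\hat S=\hat S_{w_n;v_{n-1}v_n}\cdots\hat S_{w_1;v_0v_1},\qquad
\hat R(\theta)=\hat Se^{i\theta\hat X_{uv_0}}\hat S^\dagger .
\end{equation}
All factors conserve the occupations of the $w_i$, which we may thus fix.
If $P=1$, all swaps take place and $\hat S\hat X_{uv_0}\hat S^\dagger=\hat X_{uv_n}$, which anticommutes with $\hat Z_{v_n}$.
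Otherwise, let $i$ be the first index with $P_{w_i}=0$.
The first $i-1$ gates turn $\hat X_{uv_0}$ into $\hat X_{uv_{i-1}}$.
The $i$th gate is diagonal, so it produces an operator that is diagonal in the occupations of $v_i,\dots,v_n$.
The remaining gates only permute the Fock states of these sites up to phases, and keep it diagonal in them.
Hence $\hat R(\theta)$ commutes with $\hat Z_{v_n}$ when $P=0$.
Combining the two cases,
\begin{equation}
\hat R(\theta/2)\,\hat Z_{v_n}\,\hat R(-\theta/2)\,\hat Z_{v_n}=e^{i\theta\hat P\hat X_{uv_n}} .
\end{equation}
This uses $O(\ell)$ layers and is the identity on the borrowed sites.

2) $j>1$.
If $m\le\ell$, we move all sites onto a line and use case 1.
Otherwise, we call $\ell$ of the pairs flags, and divide the others into $\ell$ groups of at most $\ell^{j-1}$ pairs.
Let $\hat P^{(i)}$ be the projector of group $i$, equal to $1$ for an empty group, and let $\hat X_i$ be the hop within flag $i$.
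We place group $i$ and flag $i$ in the $i$th $(j-1)$-dimensional slice of the cube.
By induction, $\hat\Xi=\prod_ie^{i\pi\hat P^{(i)}\hat X_i/2}$ takes $O(\ell)$ layers, since the slices work in parallel.

Let $\hat P_1$ project all flags onto their prescribed states, and let $\hat P_1'$ project all of them onto the reversed states.
As $\hat\Xi$ permutes Fock states up to phases, $\hat P_2=\hat\Xi^\dagger\hat P_1'\hat\Xi$ is a diagonal projector.
A flag that starts in its prescribed state is reversed exactly when $P^{(i)}=1$, so $\hat P_1\hat P_2=\hat P$.
Let $\hat Y=e^{i\pi\hat n_u/2}\hat Xe^{-i\pi\hat n_u/2}$, where $u$ is one of the sites of $\hat X$, and
$\hat\Omega=\hat\Xi^\dagger e^{i\pi\hat P_1'\hat Y/2}\hat\Xi=e^{i\pi\hat P_2\hat Y/2}$.
Then $\hat\Omega\hat X\hat\Omega^\dagger=(1-2\hat P_2)\hat X$, and
\begin{equation}
e^{i\theta\hat P_1\hat X/2}\,\hat\Omega\,e^{-i\theta\hat P_1\hat X/2}\,\hat\Omega^\dagger=e^{i\theta\hat P_1\hat P_2\hat X}=e^{i\theta\hat P\hat X}.
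\end{equation}
The left side contains four factors $\hat\Xi^{\pm1}$, four gates of case 1, and a bounded number of kicks and rearrangements.
This completes the induction.

Finally, let $q$ equal $+1$ at $x_1,\dots,x_k$ and $-1$ at $y_1,\dots,y_k$, where $k\le\ell^d$.
On these sites $\hat O_q=\ket{b}\!\bra{a}$, where only the $y_i$ are filled in $\ket a$ and only the $x_i$ are filled in $\ket b$.
We place the pairs $(x_i,y_i)$ on an $\ell\times\dots\times\ell$ array of dominoes, filling it in order of distance from a corner, with pair 1 at the corner.
To every other pair we assign a parent, namely a neighboring pair that is closer to the corner.
The resulting tree has depth at most $d\ell$ and degree at most $2d$.

In order of decreasing depth, we swap each pair $i>1$ on the condition that the $x$ site of its parent is filled.
This circuit $\hat\Upsilon$ needs $O(\ell)$ layers.
It swaps no pair in $\ket a$, and it swaps all pairs $i>1$ in $\ket b$.
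Therefore
\begin{equation}
\hat\Upsilon\hat O_q\hat\Upsilon^\dagger=e^{i\chi}\hat\sigma^+_{x_1}\hat\sigma^-_{y_1}\hat P,\qquad
\hat P=\prod_{i>1}(1-\hat n_{x_i})\hat n_{y_i},
\end{equation}
where the constant $\chi$ is fixed by $\hat\Upsilon\ket a=e^{-i\chi}\ket a$.
It follows that
\begin{equation}
\hat W_q=\hat\Upsilon^\dagger\,e^{i(A_q+\chi)\hat n_{x_1}}\,e^{i\theta\hat P\hat X_{x_1y_1}}\,e^{-i(A_q+\chi)\hat n_{x_1}}\,\hat\Upsilon ,
\end{equation}
which proves Eq.~(\ref{W}) and its time bound.
The gauge potential enters only through two kicks on a single site.

\subsection{The speed limit}

We work on a finite lattice of any size.
Let $\Lambda$ be the set of sites in the largest cube centered at $x$ whose side is less than $\ell_r$.
After truncating the occupations at $M$ and removing the onsite terms in the interaction picture, we can apply the Lieb-Robinson bound~\cite{LR}.
It states that an operator of unit norm at $x$, evolved for a time $T$, is within $\epsilon=Ce^{vT-\ell_r/2}$ of an operator supported in $\Lambda$ with norm at most one.
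The projector onto $\mathcal H$ is a product over sites.
Projecting thus gives an operator $\hat B_\Lambda$ on $\mathcal H$, supported in $\Lambda$, with $\|\hat B_\Lambda\|\le1$ and $\|\hat B-\hat B_\Lambda\|\le\epsilon$.

Let $\hat B'$ be the average of $e^{-i\alpha(x)}\hat G_\alpha\hat B_\Lambda\hat G_\alpha^\dagger$ over $\alpha(y)=\sum_{|\mu|<r}a_\mu y^\mu$, with each $a_\mu$ uniform in $[0,2\pi]$.
Then $\|\hat B'\|\le1$ and $\|\hat B-\hat B'\|\le\eta=\epsilon+\delta$.
Denote by ${\bf Q}(s)$ the list of moments of degree below $r$ of a configuration $s$ in $\Lambda$, and by $1_x$ a single atom at $x$.
The average leaves $\bra{s'}\hat B'\ket s$ nonzero only if
\begin{equation}
{\bf Q}(s')={\bf Q}(s)+{\bf Q}(1_x).
\end{equation}
When this relation holds, we call $s'$ the successor of $s$.

By the definition of $\ell_r$, distinct configurations in $\Lambda$ have distinct ${\bf Q}$.
Each configuration thus has at most one successor and one predecessor.
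A successor has one more atom, so the configurations form chains $s_1\to\dots\to s_K$ with $K\le|\Lambda|+1$.
If $x$ is empty in $s$, the successor is $s+1_x$.
If $x$ is filled, the predecessor is $s-1_x$.
Hence $x$ is empty in $s_1$, and its occupation $n_x(s_j)$ alternates along the chain.

Let $w_j=|\bra{s_{j+1}}\hat B'\ket{s_j}|^2$ and $w_0=w_K=0$.
The operators $\hat B'\hat B'^\dagger$ and $\hat B'^\dagger\hat B'$ are diagonal, with values $w_{j-1}$ and $w_j$ on $s_j$.
They are within $2\eta$ of $\hat B\hat B^\dagger=\hat F^\dagger\hat n_x\hat F$ and $\hat B^\dagger\hat B=1-\hat F^\dagger\hat n_x\hat F$, respectively.
Thus $|w_{j-1}+w_j-1|\le4\eta$.
Induction from $w_0=0$ gives $|w_{j-1}-n_x(s_j)|\le4\eta(j-1)$, and so
\begin{equation}
\|\hat F^\dagger\hat n_x\hat F-\hat n_x\|\le(4|\Lambda|+2)\eta\le4\ell_r^d\,\eta .
\end{equation}
This is Eq.~(\ref{limit}).
By the triangle inequality, $n$ periods change the density by at most $n$ times this amount.

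In 1D, we can let $\hat F$ act on all occupations $0,\dots,M$.
Take $\Lambda$ to be the longest interval centered at $x$ with at most $r^2/(15\sqrt M)$ sites.
As shown in the next section, it contains no nonzero integer pattern of order at least $r$ with entries bounded by $2M$.
Apply the same averaging to $\hat B_{jk}=\hat F^\dagger\ket{j}\!\bra{k}_x\hat F$, with the factor $e^{-i(j-k)\alpha(x)}$ and with $\delta$ the largest of their violations.
Each $\hat B_{jk}$ is then within $\eta$ of an operator that changes $n_x$ by exactly $j-k$.
For $k=0$ the range of this operator has $n_x\ge j$, and for $k=M$ it has $n_x\le j$.
The projector $\hat B_{jj}=\hat B_{j0}\hat B_{j0}^\dagger=\hat B_{jM}\hat B_{jM}^\dagger$ therefore obeys $\|(\hat n_x-j)\hat B_{jj}\|\le j\eta+(M-j)\eta$.
Summing over $j$,
\begin{equation}
\|\hat F^\dagger\hat n_x\hat F-\hat n_x\|\le M(M+1)\big(\delta+Ce^{vT-r^2/(30\sqrt M)}\big).
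\end{equation}

\subsection{The size of the smallest move}

We recall the known arguments behind Eq.~(\ref{size}).
A cube of side $\ell\ge2$ has $2^{\ell^d}$ configurations.
There are at most $r^d$ moments of degree below $r$, and each takes at most $\ell^{d+r}$ values.
If $\ell^d>r^d(d+r)\log_2\ell$, two configurations share all these moments, and their difference is a move of order at least $r$.
This gives the upper bound.

For the lower bound in 1D~\cite{BEK}, let $\mathsf T_N$ be the Chebyshev polynomial and define
\begin{equation}
\Phi_N(t)=\bigg[\frac{1-\mathsf T_N(t)}{N^2(1-t)}\bigg]^2,\qquad
\Phi_N(1)=1,\qquad
0\le\Phi_N(t)\le\frac4{N^4(1-t)^2}\quad(0\le t<1).\label{peak}
\end{equation}
This is a polynomial of degree $2N-2$.
Take a nonzero integer pattern on $\ell$ consecutive sites with $|q_x|\le H$, whose last nonzero entry is at $x_*$.
In $\sum_xq_x\Phi_N(1-(x_*-x)/\ell)$, the term at $x_*$ has modulus at least one.
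The others add up to less than $7H\ell^2/N^4$.
For $N=\lceil(7H\ell^2)^{1/4}\rceil$ the sum cannot vanish, so the order is at most $2N-2$.
Order at least $r$ thus requires $\ell>r^2/(4\sqrt{7H})$.

For $d\ge2$, we use the theorem of Ref.~\cite{KLS} ($d=2$) and Ref.~\cite{ZZ} ($d\ge3$).
For large $\ell$ and any nonempty subset $\Sigma$ of a cube of side $\ell$, there are a point $x_*\in\Sigma$ and a polynomial $f$ of total degree at most $C\ell^{d/(d+1)}$ such that $f(x_*)>\sum_{x\in\Sigma\setminus\{x_*\}}|f(x)|$.
When $\Sigma$ is the support of a move, $\sum_xq_xf(x)\ne0$.
Hence $r\le C\ell_r^{d/(d+1)}$.

\subsection{Multipoles of every order with polynomial size}

The counting argument bounds the order only from below, whereas a response to uniform fields requires order exactly $s=r-1$.
We show that such a move exists in 1D with length polynomial in $s$, without optimizing the exponent.
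The order of a pattern is the multiplicity of the zero of its polynomial at $z=1$.
We write $\|\cdot\|_1$ for the sum of the moduli of the coefficients.

1) \emph{A move of order between $s$ and $14s$.}
Set $\lambda=1/(8s^2)$, $x_1=8s^2$, $x_{i+1}=\lceil(1+\lambda)x_i\rceil\le(1+2\lambda)x_i$, and $n=\lceil3s^2\ln(16s^2)\rceil$.
Then $L=x_n\le8s^2e^{n/(4s^2)}=O(s^{7/2})$.
The subsets of $\{x_1,\dots,x_n\}$ have at most $(2L)^{s^2}\le e^{7n/12}<2^n$ lists of moments of degree below $s$.
These points therefore support a move $q$ of order $m\ge s$.

Let $x_*$ be its last point, and sum $q_x$ against $t\Phi_{7s}(t)$ with $t=x/x_*$.
The $i$th point below $x_*$ has $t\le e^{-i\lambda/2}$, and $t/(1-t)^2\le1/\ln^2t$.
By Eq.~(\ref{peak}), these points contribute at most $\sum_{i\ge1}16/[(7s)^4\lambda^2i^2]<1$, while $x_*$ contributes $\pm1$.
The sum is nonzero, so $m<14s$.
If $m=s$, we are done.

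2) \emph{Lowering the order.}
Write $q=(1-z)^mg$.
Each division by $1-z$ takes partial sums, so $\|g\|_1\le L^{m+1}$.
With $K=(2L)^{14}$, define
\begin{equation}
b=\frac{1+z+\dots+z^{K-1}}{K},\qquad u=1-(1-b^s)^{m-s}=1-(1-z)^{m-s}w,
\end{equation}
where $w$ is a real polynomial because $b(1)=1$.
We have $\|u/b^s\|_1\le2^{m-s}$ and $\|(1-z)^sb^s\|_1\le(2/K)^s$.
Therefore
\begin{equation}
\|(1-z)^sg-qw\|_1=\|(1-z)^sgu\|_1\le2^mL^{m+1}/K^s\le1 .
\end{equation}
Round the coefficients of $w$ to the nearest integers to obtain $\bar w$.
The integer polynomial $f=(1-z)^sg-q\bar w$ has order exactly $s$.
Its coefficients are at most $1+L/2\le L$ in modulus, and its degree is at most $L+Ksm$.

3) \emph{Restoring single occupancy.}
Let $k=2s(s+1)$ and $P=(k^2L)^2$.
There are at least $(P/k)^k$ subsets of $\{0,\dots,P-1\}$ of size $k$, and their moments of degrees $1,\dots,s$ form at most $P^{k/2}$ lists.
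At least $(kL)^k$ subsets thus share one list.
By the sunflower lemma~\cite{ER}, any family of more than $k!(L-1)^k$ sets of size $k$ contains $L$ sets whose pairwise intersections coincide.
Removing the common part leaves $L$ disjoint nonempty sets with equal moments through degree $s$.
Denote their polynomials by $S_1(z),\dots,S_L(z)$.
Then
\begin{equation}
p(z)=\sum_x{\rm sgn}(f_x)\,z^{Px}\sum_{i=1}^{|f_x|}S_i(z)\equiv f(z^P)S_1(z)\pmod{(z-1)^{s+1}} .
\end{equation}
The coefficients of $p$ are $0,\pm1$, and its length is polynomial in $s$.
Since $S_1(1)\neq0$, its order is exactly $s$.

\subsection{Moves that resolve the entire gauge potential}

Define $f_n^{(0)}(z)=\prod_{j=1}^n(z^{2^{j-1}}-1)$ and $f_n^{(1)}(z)=\prod_{j=1}^n(z^{2^j-1}-1)$.
In both products, each exponent exceeds the sum of the previous ones.
The coefficients are thus $0,\pm1$, and the degrees are below $2^{n+1}$.
We use all translates of the moves
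\begin{equation}
q(z)=\prod_{i=1}^df^{(\varepsilon_i)}_{\mu_i}(z_i),\qquad|\mu|=r,\quad\varepsilon_i\in\{0,1\},
\end{equation}
and take the $c_{\mu,x}$ in Eq.~(\ref{Peierls}) to be the coefficients of $q(z)/(z-1)^\mu$.

Let $[a]=(z^a-1)/(z-1)$.
Since $[a]=z^{a-b}[b]+[a-b]$ for $a>b$, Euclid's algorithm shows that $[a]$ and $[b]$ generate the unit ideal of $\mathbb Z[z]$ when $a$ and $b$ are coprime.
This property passes to products.
The exponents in $f^{(0)}_n$ are powers of two and those in $f^{(1)}_n$ are odd, so $f_n^{(0)}/(z-1)^n$ and $f_n^{(1)}/(z-1)^n$ generate the unit ideal.
Multiplying the resulting identities over the $d$ axes expresses each $A_\mu(x)$ on the infinite lattice as an integer combination of the phases $A_q$.
In particular, if $\sum_xq_x\alpha(x)=0$ for all these moves, then $\nabla^\mu\alpha=0$ for all $|\mu|=r$, and $\alpha$ is a polynomial of degree below $r$.

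Conversely, the expansion above Eq.~(\ref{Peierls}) shows that $q(-1,\dots,-1)$ is a multiple of $2^r$ for every move of order at least $r$, a divisibility familiar from Ref.~\cite{Boyd}.
If $q$ has fewer than $2^r$ nonzero entries, this number is zero, and the move conserves $\sum_x(-1)^{x_1+\dots+x_d}\hat n_x$.

\subsection{Amplitude and revival of the multipolar Bloch oscillation}

A hop to the right is the move $z^{\ell R}[\ell]\,g(z)(z-1)^r$.
Its coefficients $c_x$ add up to $\ell g_0$, so $A_q=\ell g_0A=-\omega t$, and the hop raises $Q_r$ by $r!\,\ell g_0$.
Under Eq.~(\ref{Kr}), a multipole with quasimomentum $k$ has the velocity $2t_r\sin(k+\omega t)$, measured in cells.
Its displacement is $(2t_r/\omega)[\cos k-\cos(k+\omega t)]$.
The symmetric two-cell state has $\langle\cos k\rangle=1/2$ and $\langle\sin k\rangle=0$, which gives Eq.~(\ref{Bloch}).

For finite $\theta$, we adapt the trace method used for electric quantum walks~\cite{Cedzich}.
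On an infinite chain, in the basis of even and odd cells, the $n$th period acts on one multipole as $\mathsf S(k+n\kappa)$, where $\kappa=\omega T=\pm2\pi/N$ and
\begin{equation}
\mathsf S(k)=e^{i\theta\sigma(-k)}e^{i\theta\sigma(k)},\qquad
\sigma(k)=\begin{pmatrix}0&e^{ik}\\e^{-ik}&0\end{pmatrix}.
\end{equation}
One Bloch cycle is $\mathcal U(k)=\mathsf S(k+(N-1)\kappa)\cdots\mathsf S(k)\in SU(2)$.
Its trace is a trigonometric polynomial of degree at most $2N$.
It has the period $2\pi/N$ by cyclicity, and the period $\pi$ because $\mathsf S(k+\pi)=\sigma_z\mathsf S(k)\sigma_z$.
For odd $N$, only the harmonics $0$ and $\pm2N$ remain.
The latter arise from taking the term $i\sigma\sin\theta$ in every factor.
Since $\sigma(-k)\sigma(k)={\rm diag}(e^{-2ik},e^{2ik})$, we find ${\rm tr}\,\mathcal U=a-2\sin^{2N}\!\theta\,\cos2Nk$ with a constant $a$.

To find $a$, note that $\mathsf S(\pi/2)=1$ and $\mathsf S(\pi-k)=\mathsf S(k)^{-1}$.
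At $k=\pi/2-(N-1)\kappa/2$, the factors cancel in pairs from the middle outwards, so $\mathcal U=1$.
There $\cos2Nk=-1$, which gives $a=2-2\sin^{2N}\!\theta$.
Consequently,
\begin{equation}
\|\mathcal U(k)-1\|^2=2-{\rm tr}\,\mathcal U(k)=4\sin^{2N}\!\theta\,\cos^2Nk .
\end{equation}
Maximizing over $k$ proves Eq.~(\ref{revival}).
The multipoles are hard-core bosons with nearest-neighbor hopping and map to free fermions.
For $n$ multipoles, the error is thus at most $2n|\sin\theta|^N$.

\subsection{The flux seen by a multipole}

In two dimensions, a hop along axis $i$ is the move $z^{\ell R}(1+z_i+\dots+z_i^{\ell-1})\,g(z_1)(z-1)^{\nu+e_i}$.
Writing $g(z)=\sum_y\gamma_yz^y$, Eq.~(\ref{Peierls}) gives
\begin{equation}
A_q=\sum_{j=0}^{\ell-1}a_i(\ell R+je_i),\qquad a_i(x)=\sum_y\gamma_yA_{\nu+e_i}(x+ye_1).
\end{equation}
This is the line sum of a vector potential with curl $\nabla_1a_2-\nabla_2a_1=\sum_y\gamma_y\mathcal B(x+ye_1)$.
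For uniform $\mathcal B$, summing over the $\ell^2$ plaquettes enclosed by four hops yields $\phi=\ell^2g_0\mathcal B$, and hence Eq.~(\ref{HH}).
On one multipole, a period is a product of four exponentials of hopping matrices of unit norm.
Thus $(i/\theta)\ln\hat F$ differs from $\hat K_r/t_r$ by $O(\theta)$ in norm, uniformly in the rank and the system size.
For rational $\phi/2\pi$ and small enough $\theta$, each gap of the Harper-Hofstadter model stays open and keeps its Chern number.

\end{document}
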